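# Density of quadrature domains via the Dirichlet problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Bell's theorem that every smoothly bounded finitely connected plane domain can be mapped onto a quadrature domain by a conformal map that is $C^\infty$ close to the identity. The quadrature identity can be made to have a single prescribed node, or only simple nodes in a prescribed disc. The map is read off from the solution of a Dirichlet problem with rational boundary data.

## 1. Introduction

In this paper, we give a short proof of the density theorem for quadrature domains which is the main result of Bell [3], and which sharpens a theorem of Gustafsson [10]. The proof uses no kernel functions, no duality argument, and no approximation theory on Riemann surfaces.

We call a bounded plane domain $\Omega$ *smooth* if its boundary $b\Omega$ consists of $n$ disjoint $C^\infty$ Jordan curves $\gamma_1,\dots,\gamma_n$. A smooth domain $D$ is a *quadrature domain* if there are points $w_j\in D$, positive integers $m_j$, and constants $c_{jk}$ such that
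$$\int_D F\,dA=\sum_{j=1}^N\sum_{k=0}^{m_j-1}c_{jk}F^{(k)}(w_j)\tag{1.1}$$
for all square integrable holomorphic functions $F$ on $D$. The points $w_j$ are the *nodes*. A node is *simple* (of weight one, in the language of [3]) if $m_j=1$.

The following statement combines Theorems 1.6 and 1.7 of [3].

**Theorem 1.1.** *Suppose that $\Omega$ is a smooth domain and that the disc $D_\epsilon(w_0)$ is compactly contained in $\Omega$. Every neighborhood of the identity in $C^\infty(\overline\Omega)$ contains a function $g$ which extends meromorphically to the double of $\Omega$, has no poles on $\overline\Omega$, and maps $\Omega$ conformally onto a smooth quadrature domain. Moreover, either one of the following can be arranged:*

*(a) the only node of $g(\Omega)$ is $w_0$;*

*(b) all nodes of $g(\Omega)$ are simple and lie in $D_\epsilon(w_0)$.*

The earlier proofs each start from a substantial approximation theorem. Gustafsson [10] uses Runge approximation on the double, a compact Riemann surface. Bell [3] uses the density of the span of the Szegő kernel in $A^\infty(\Omega)$, the space of holomorphic functions in $C^\infty(\overline\Omega)$. To place the nodes, he also needs the dual space of $A^\infty(\Omega)$ and an Ahlfors map with simple zeros. His later proofs in [4] and [5] (see also [7]) are shorter, but rest on the density of the span of the Bergman kernel in $A^\infty(\Omega)$. The usual proof of that fact combines regularity of the Bergman projection, a construction of functions vanishing to high order on the boundary, and duality.

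We shall instead prove the approximation we need directly. Call $s$ a *partner* of $g\in A^\infty(\Omega)$ if $s$ is meromorphic on $\Omega$ with finitely many poles, is $C^\infty$ up to the boundary, and satisfies $s=\bar g$ on $b\Omega$.

**Theorem 1.2.** *Suppose that $\Omega$ is a smooth domain and that $U\subset\Omega$ is a neighborhood of a point $w_0$. Fix one of the following conditions on a meromorphic function:*

*(A) it has no pole in $\Omega$ other than $w_0$;*

*(B) its poles in $\Omega$ are simple and lie in $U$.*

*Then every $f\in A^\infty(\Omega)$ is a limit in $C^\infty(\overline\Omega)$ of functions $g_k\in A^\infty(\Omega)$ which satisfy $g_k(w_0)=f(w_0)$ and have partners obeying that condition.*

The idea is to approximate $\bar f$, on the boundary only, by a rational function $r$. The harmonic extension of $r|_{b\Omega}$ is then close to $\bar f$ on all of $\overline\Omega$. If its periods vanish, this extension splits as $h+\bar g$, with $h$ and $g$ holomorphic and $g$ close to $f$. On the boundary we now have the exact identity
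$$\bar g=r-h.$$
Thus $g$ has a partner whose poles in $\Omega$ are those of $r$, and the ordinary Runge theorem puts these poles where we want them.

Several parts of this argument have precedents. The closest in method is the approximation lemma of Bell, Gustafsson, and Sylvan [8, §4], in which a plane Runge approximant is corrected by its Szegő projection. There, the density of the Szegő span is taken as known. The link between Dirichlet problems with rational data and functions on the double is classical; see [6] for a modern treatment. The passage from a partner to a quadrature identity is the residue computation of Aharonov and Shapiro [1] and Gustafsson [10], which we include. Rational approximation and residues are also used to design approximate cubature rules [13].

What we contribute is the direct proof of Theorem 1.2. The maps it produces are of the same kind as those in [5]. The results of [3] about kernel functions are neither used nor reproved here.

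## 2. Preliminaries

Let $\Omega$ be a smooth domain. We quote three textbook theorems.

*Analytic boundaries.* There is a conformal map of $\Omega$ onto a smooth domain with real analytic boundary curves, and it extends to a $C^\infty$ diffeomorphism of the closures. It is obtained by applying the Riemann mapping theorem once for each curve. See [2, Chapter 6, §5] and [11, Theorems 3.5 and 3.6].

*The Dirichlet problem.* Each $\varphi\in C^\infty(b\Omega)$ has a unique harmonic extension $P\varphi\in C^\infty(\overline\Omega)$ [9, Theorems 6.14 and 6.19]. The operator $P:C^\infty(b\Omega)\to C^\infty(\overline\Omega)$ is continuous, by the maximum principle and the closed graph theorem.

*Runge's theorem.* Let $K\subset\mathbb C$ be compact, and choose one point in each component of its complement in the Riemann sphere. Every function holomorphic near $K$ is a uniform limit on $K$ of rational functions with poles only at the chosen points [12, Theorem 13.6].

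The double of $\Omega$ is formed by gluing $\Omega$ to a mirror copy along $b\Omega$. The charts along the seam come from the model with analytic boundary. If $g$ has a partner $s$, then the function equal to $g$ on $\overline\Omega$ and to $\bar s$ on the mirror copy is continuous across the seam. By Morera's theorem it is meromorphic on the double, and it has no poles on $\overline\Omega$.

We also use two elementary consequences of smoothness. First, for small $t>0$ the set
$$\Omega_t=\{z\in\Omega:\operatorname{dist}(z,b\Omega)>t\}$$
is connected and smoothly bounded. Second, there is a constant $M\ge1$ such that any $z,w\in\overline\Omega$ can be joined in $\overline\Omega$ by a path of length at most $M|z-w|$. Hence
$$|v(z)-v(w)|\le M|z-w|\sup_\Omega|v'|\qquad\text{for }v\in A^\infty(\Omega).\tag{2.1}$$

## 3. Proofs of the theorems

*Proof of Theorem 1.2.* The statement is invariant under conformal maps that extend to diffeomorphisms of the closures, so we may assume that $b\Omega$ is real analytic. Let $\mathcal R$ be the vector space of rational functions which have no poles on $b\Omega$ and obey the chosen condition, (A) or (B). Poles outside $\overline\Omega$ are unrestricted.

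*Step 1: $\mathcal R$ is dense in $C^\infty(b\Omega)$.* A smooth function on $\gamma_j$ is the $C^\infty$ limit of the partial sums of its Fourier series in a regular real analytic parameter. These sums extend holomorphically to a neighborhood of $\gamma_j$. It is therefore enough to approximate functions holomorphic near $b\Omega$.

Apply Runge's theorem on a thin collar $K=\{z:\operatorname{dist}(z,b\Omega)\le\delta\}$. The only component of the complement of $K$ that meets $\overline\Omega$ is $\Omega_\delta$, and in it we choose the point $w_0$. The approximants satisfy (A), and they converge in $C^\infty(b\Omega)$ by Cauchy's estimates.

For (B), let $r$ be one of these approximants, with a pole of order at most $m$ at $w_0$, where $m\ge1$. The function
$$r(z)\,\frac{(z-w_0)^m}{(z-w_0)^m-t^m}$$
satisfies (B) for small $t>0$ and tends to $r$ in $C^\infty(b\Omega)$ as $t\to0$.

*Step 2: removing the periods.* Define a continuous linear map $\Lambda:C^\infty(b\Omega)\to\mathbb C^n$ by
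$$\Lambda\varphi=\left(\int_{\gamma_j}\frac{\partial(P\varphi)}{\partial\bar z}\,d\bar z\right)_{j=1}^n.$$
Since $P\bar f=\bar f$ and $f$ is single valued, $\Lambda\bar f=0$. Choose $q_k\in\mathcal R$ with $q_k\to\bar f$ in $C^\infty(b\Omega)$, so that $\Lambda q_k\to0$. Let $\sigma:\Lambda(\mathcal R)\to\mathcal R$ be a linear right inverse of $\Lambda|_{\mathcal R}$. It is continuous because its domain is finite dimensional. Thus the functions $r_k=q_k-\sigma\Lambda q_k$ belong to $\mathcal R$, tend to $\bar f$ in $C^\infty(b\Omega)$, and satisfy $\Lambda r_k=0$.

*Step 3: splitting the harmonic extension.* Put $u_k=Pr_k$. The function $\overline{\partial u_k/\partial\bar z}$ is holomorphic because $u_k$ is harmonic, and its periods vanish because $\Lambda r_k=0$. So there is a function $g_k\in A^\infty(\Omega)$ with
$$g_k'=\overline{\partial u_k/\partial\bar z},\qquad g_k(w_0)=f(w_0).$$
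Since $u_k\to\bar f$ in $C^\infty(\overline\Omega)$, we have $g_k'\to f'$ in $C^\infty(\overline\Omega)$. By (2.1), $g_k\to f$ in the same space.

Finally, $h_k=u_k-\overline{g_k}$ satisfies $\partial h_k/\partial\bar z=0$, so $h_k\in A^\infty(\Omega)$. Since $u_k=r_k$ on $b\Omega$, the function $r_k-h_k$ is a partner of $g_k$. It has the same principal parts in $\Omega$ as $r_k$, and so it obeys the chosen condition. $\square$

*Proof of Theorem 1.1.* Apply Theorem 1.2 with $f(z)=z$ and $U=D_{\epsilon/2}(w_0)$, using (A) for (a) and (B) for (b). We obtain a function $g$ in the given neighborhood of the identity, with a partner $s$, such that $g(w_0)=w_0$ and
$$|g(z)-z|<\frac\epsilon2,\qquad |g'(z)-1|\le\frac1{2M}\qquad\text{on }\overline\Omega.$$
As noted in §2, $g$ extends meromorphically to the double without poles on $\overline\Omega$. Applying (2.1) to $g(z)-z$ gives $|g(z)-g(w)|\ge|z-w|/2$ on $\overline\Omega$. Hence $g$ maps $\Omega$ conformally onto a smooth domain bounded by the curves $g(\gamma_j)$.

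It remains to verify the quadrature identity. Let $F$ be holomorphic and square integrable on $g(\Omega)$, and put $H=(F\circ g)g'$. By a change of variables, $H\in L^2(\Omega)\subset L^1(\Omega)$ and
$$\int_{g(\Omega)}F\,dA=\int_\Omega H\,\overline{g'}\,dA.$$
For small $t$, Stokes' theorem and the residue theorem give
$$\int_{\Omega_t}H\,\overline{g'}\,dA=\frac1{2i}\int_{b\Omega_t}H\bar g\,dz
=\pi\sum_p\operatorname{Res}_p(Hs)+\frac1{2i}\int_{b\Omega_t}H\,(\bar g-s)\,dz,$$
where $p$ runs over the poles of $s$.

The function $\bar g-s$ is smooth up to $b\Omega$ and vanishes there. So the last integral is $O(tI(t))$, where $I(t)=\int_{b\Omega_t}|H|\,|dz|$. For small $\delta$ we have $\int_0^\delta I(t)\,dt\le\int_\Omega|H|\,dA<\infty$. Since $1/t$ is not integrable at $0$, it follows that $tI(t)\to0$ along some sequence $t\to0$. Passing to the limit along that sequence yields
$$\int_{g(\Omega)}F\,dA=\pi\sum_p\operatorname{Res}_p\big((F\circ g)\,g's\big).\tag{3.1}$$

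If $s$ has a pole of order $m$ at $p$, the residue at $p$ is a linear combination of $F(g(p)),\dots,F^{(m-1)}(g(p))$ with coefficients independent of $F$. Thus (3.1) has the form (1.1), with nodes $g(p)$. Under (A), the only node is $g(w_0)=w_0$. Under (B), the nodes are simple and lie in $g(U)\subset D_\epsilon(w_0)$. $\square$
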